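\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\title{A short proof of the Kiosak--Matveev theorem\\ on metrics with degree of mobility at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kiosak and Matveev proved that two complete, geodesically equivalent metrics with degree of mobility at least three, in dimension at least three, have the same Levi-Civita connection, unless they are multiples of Riemannian metrics of constant positive curvature. We give a short, self-contained proof, valid in every signature. It needs no separate treatment of dimension three, no prolongation theory and no normal forms of metrics, and it does not assume the Gallot--Tanno theorem.
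\end{abstract}

\section{Introduction}

Throughout, $M$ is a connected smooth manifold of dimension $n\ge3$, and $g=\ip\cdot\cdot$ is a metric of any signature with Levi-Civita connection $\nabla$. Complete means geodesically complete. Two metrics are \emph{geodesically equivalent} if they have the same unparametrized geodesics. Define endomorphisms
\[
(X\odot Y)W=\ip YW X+\ip XW Y,\qquad (X\wedge Y)W=\ip YW X-\ip XW Y .
\]
A \emph{solution} is a field $A$ of self-adjoint endomorphisms that satisfies Sinjukov's equation \cite{Si}
\begin{equation}\label{sin}
\nabla_XA=X\odot\Lambda\qquad\text{for all }X,
\end{equation}
for some vector field $\Lambda$. Taking the trace gives $\Lambda=\frac12\grad\tr A$. The solutions form a vector space containing the identity $I$. Its dimension is the \emph{degree of mobility} of $g$.

\begin{theorem}[Kiosak--Matveev \cite{KM}]
Let $g$ be complete, with degree of mobility at least $3$. Assume that no constant multiple of $g$ is a Riemannian metric of constant curvature $+1$. Let $\bar g$ be geodesically equivalent to $g$. If $\bar g$ is complete, or if $M$ is closed, then $g$ and $\bar g$ have the same Levi-Civita connection.
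\end{theorem}

The case of complete $\bar g$ is the main result, Theorem 1, of \cite{KM}. It implies the projective Lichnerowicz conjecture for these metrics. The case of closed $M$ is Theorem 2 there.

\paragraph{Previous work.}
The Riemannian case is due to Matveev \cite{Ma}, building on work of Solodovnikov. The proof in \cite{KM} has three stages:
\begin{enumerate}
\item[(i)] show that $\nabla\Lambda=BA+\mu I$, with one constant $B$ on all of $M$;
\item[(ii)] solve an ODE for the reparametrization of geodesics;
\item[(iii)] in the remaining, definite case, quote the theorem of Gallot \cite{Ga} and Tanno \cite{Ta}.
\end{enumerate}
Most of the work is in (i). The pointwise form of the identity goes back to Bolsinov, Kiosak and Matveev \cite{BKM}, who gave a tensorial and a Lie-algebraic proof. To show that $B$ is locally constant, \cite{KM} uses repeated differentiation and a case analysis for $n\ge4$, and the conformal Weyl tensor and a result on Einstein metrics for $n=3$. A further argument with an integral of the geodesic flow matches the local constants.

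Gover and Matveev \cite{GM} later explained (i) through curvature nullity. They showed that, when the projective Weyl tensor has nullity, $\Lambda$ lies in it, and that a nonconstant $B$ severely restricts the solutions. Nullity is also used for the K\"ahler analogue in \cite{CEMN}. For closed $M$, Matveev and Mounoud \cite{MM} removed the completeness assumption, using both (i) and the Gallot--Tanno theorem.

\paragraph{What is new.}
The contribution is a simpler proof. We keep the three stages of \cite{KM} and the nullity viewpoint of \cite{GM,CEMN}, and replace the long steps by four short arguments.
\begin{itemize}
\item A quadratic form that vanishes on three hyperplanes is zero. Hence a nontrivial solution is scalar only at isolated points (Lemma \ref{scalar}). This replaces both the finite-type theory of \eqref{sin} and the matching of constants in \cite[\S2.3.4]{KM}.
\item One polarization replaces the index computation of \cite[\S2.2]{KM} (Lemma \ref{alg}).
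\item One trace shows that \emph{every} field of skew endomorphisms commuting with $A$ annihilates $\Lambda$ (Lemma \ref{null}). Then $dB=0$ follows from one differentiation, for all $n\ge3$ at once. This replaces \cite[\S\S2.3.2--2.3.3]{KM}.
\item In stage (iii), the squared deviation from constant curvature is convex along the flow of $\Lambda$ (Proposition \ref{sphere}). This replaces the appeal to Gallot and Tanno.
\end{itemize}
The ODE of stage (ii) is that of \cite{KM}. We derive it directly, without applying stage (i) to $\bar g$. Beyond textbook geometry and linear algebra, we use only Levi-Civita's classical formula \eqref{lc}.

\paragraph{Notation.}
We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, so constant curvature $1$ means $R(X,Y)=X\wedge Y$. For a solution $A$, put $HX=\nabla_X\Lambda$. Since $\Lambda$ is a gradient, $H$ is self-adjoint. We write $a=\ip{A\,\cdot}\cdot$ and $h=\ip{H\,\cdot}\cdot$. Tildes mark the same objects for a second solution $\tilde A$. The Ricci identity applied to \eqref{sin} reads
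\begin{equation}\label{ric}
[R(X,Y),A]=Y\odot HX-X\odot HY=-[X\wedge Y,H].
\end{equation}

\section{Three lemmas}

\begin{lemma}\label{scalar}
{\rm(a)} If a solution $A$ is not a constant multiple of $I$, then the set $S$ of points where $A$ is scalar has no accumulation point. In particular, $M\setminus S$ is open, dense and connected.

{\rm(b)} If $I,A,\tilde A$ are linearly independent solutions, then their values are linearly independent on an open dense set $\Omega$.
\end{lemma}

\begin{proof}
(a) Let $U$ be a convex open set, that is, a normal neighbourhood of each of its points. By \eqref{sin}, $a(X,X)$ is constant along a geodesic whenever $X$ is parallel and orthogonal to the velocity. So if $A=cI$ at $o\in U$, then at every other point $q\in U$ the quadratic form $a-cg$ vanishes on the hyperplane $v^\perp$, where $v$ is the velocity at $q$ of the segment from $o$ to $q$ in $U$.

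Suppose that $U$ contains three points of $S$. The scalar $c$ is the same at all three, because $g$ vanishes on no hyperplane when $n\ge3$. Let $q\in U$ lie on none of the three geodesics that extend the segments between these points. At $q$, the form $a-cg$ vanishes on three distinct hyperplanes. It therefore has three non-proportional linear factors, and is zero. Such points $q$ are dense in $U$, so $A=cI$ on $U$.

Thus $A$ is a constant multiple of $I$ near every accumulation point of $S$. The set of accumulation points is therefore open as well as closed. By hypothesis it is not $M$, so it is empty.

(b) Otherwise $\tilde A=fA+kI$ on some nonempty connected open subset of $M\setminus S$, with $f,k$ smooth. By \eqref{sin}, the cubic polynomials $(\nabla_Xa)(X,X)$ and $(\nabla_X\tilde a)(X,X)$ are divisible by $\ip XX$. Hence so is $df(X)\,a(X,X)$. But $\ip XX$ is irreducible for $n\ge3$ and does not divide $a(X,X)$. So $f$ is constant. Then $\tilde A-fA$ is a solution on $M$ that is scalar on an open set, contrary to (a).
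\end{proof}

As in \cite{BKM,KM}, the next lemma starts from the pair symmetry of $R$.

\begin{lemma}\label{alg}
Let $A,\tilde A$ be solutions. At a point where $I,A,\tilde A$ are linearly independent, there are numbers $B,\mu,\tilde\mu$ with $H=BA+\mu I$ and $\tilde H=B\tilde A+\tilde\mu I$.
\end{lemma}

\begin{proof}
Applying \eqref{ric} to $W$ and pairing with $W$ gives
\[
\ip{R(X,Y)AW}W=-\ip{(X\wedge Y)HW}W,
\]
and likewise for $\tilde A$. Use this on both sides of $\ip{R(AX,X)\tilde AY}Y=\ip{R(\tilde AY,Y)AX}X$. The result is
\begin{equation}\label{prod}
h(X,Y)\,\tilde a(X,Y)-a(X,Y)\,\tilde h(X,Y)=g(X,Y)\,\tau(X,Y),
\end{equation}
where $\tau(X,Y)=\ip{HX}{\tilde AY}-\ip{AX}{\tilde HY}$. The form $\tau$ is symmetric, because all the other forms in this polynomial identity are.

Regard symmetric bilinear forms on the tangent space $V$ as linear functions on $S^2V$. Then $Q=h\tilde a-a\tilde h-g\tau$ is a quadratic form on $S^2V$, and \eqref{prod} says that it vanishes on all products $XY$. In particular it vanishes on $X^2$, on $Y^2$ and on $X^2-Y^2=(X+Y)(X-Y)$. So any two squares are $Q$-orthogonal. Squares span $S^2V$, hence $Q=0$.

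On the hyperplane $\ker g\subset S^2V$ we now have $h\tilde a=a\tilde h$, and the linear functions $a,\tilde a$ are independent there. By unique factorization, $h=Ba$ and $\tilde h=B\tilde a$ on $\ker g$ for some $B$. This is the assertion.
\end{proof}

\begin{lemma}\label{null}
Let $A$ be a solution. If a smooth field $\omega$ of skew-adjoint endomorphisms commutes with $A$ on an open set, then $\omega\Lambda=0$ there.
\end{lemma}

\begin{proof}
Fix a point. Call a vector $u$ \emph{good} if $g$ is nondegenerate on the cyclic subspace $\R[A]u$. For good $u$, let $P$ be the orthogonal projection onto this subspace. It commutes with $A$. Differentiating $[\omega,A]=0$ gives
\[
[\nabla_X\omega,A]+[\omega,X\odot\Lambda]=0 .
\]
Multiply by $P$ and take the trace. The first term contributes nothing, because $[P,A]=0$. Since $[P,\omega]$ is self-adjoint, we get
\[
0=\tr\bigl([P,\omega](X\odot\Lambda)\bigr)=2\ip{[P,\omega]\Lambda}X\qquad\text{for all }X.
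\]
So $P\omega\Lambda=\omega P\Lambda$. Write $P\Lambda=f(A)u$ with $f$ a polynomial. Since $\omega f(A)$ is skew-adjoint,
\[
\ip{\omega\Lambda}u=\ip{P\omega\Lambda}u=\ip{\omega f(A)u}u=0 .
\]

It remains to recall why good vectors span the tangent space. (For definite $g$, every vector is good.) The primary components of $A$ are mutually orthogonal, hence nondegenerate. Take one of them, with minimal polynomial $r^k$, where $r$ is irreducible. On it $N=r(A)^{k-1}$ is self-adjoint and nonzero. So its vectors $u$ with $\ip{Nu}u\ne0$ form a nonempty open subset, and span it. For such $u$, every nonzero $A$-invariant subspace of $\R[A]u\cong\R[t]/(r^k)$ contains $Nu$. The radical of $g$ on $\R[A]u$ is $A$-invariant and does not contain $Nu$. So it is zero, and $u$ is good.
\end{proof}

\section{The constant $B$}

\begin{proposition}\label{ext}
Let the degree of mobility be at least $3$, and let $A$ be a solution that is not a constant multiple of $I$. Then there are a constant $B$ and a smooth function $\mu$ on $M$ such that
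\begin{equation}\label{sys}
H=BA+\mu I,\qquad d\mu=2B\ip\Lambda\cdot .
\end{equation}
Moreover, the tensor $Z(X,Y)=R(X,Y)+B\,X\wedge Y$ satisfies
\begin{equation}\label{Z}
[Z(X,Y),A]=0,\qquad Z(X,Y)\Lambda=0 .
\end{equation}
\end{proposition}

\begin{proof}
Choose a solution $\tilde A$ independent of $I$ and $A$, and take $S$ and $\Omega$ from Lemma \ref{scalar}. By Lemma \ref{alg} and the density of $\Omega$, we have $H=BA+\mu I$ on $M\setminus S$, with unique smooth functions $B,\mu$. On $\Omega$ we also have $\tilde H=B\tilde A+\tilde\mu I$, with the same $B$.

Work on $\Omega$. The first identity in \eqref{Z} is \eqref{ric}, and the second follows by Lemma \ref{null}. Now substitute $H=BA+\mu I$ in $R(X,Y)\Lambda=(\nabla_XH)Y-(\nabla_YH)X$. By \eqref{sin}, $(\nabla_XA)Y-(\nabla_YA)X=(X\wedge Y)\Lambda$. Writing $\beta=dB$ and $\theta=d\mu-2B\ip\Lambda\cdot$, we obtain
\begin{equation}\label{key}
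0=Z(X,Y)\Lambda=\beta(X)AY-\beta(Y)AX+\theta(X)Y-\theta(Y)X .
\end{equation}

Suppose that $\beta\ne0$ at a point of $\Omega$. Since $\dim\ker\beta\ge2$, taking independent $X,Y\in\ker\beta$ in \eqref{key} shows that $\theta$ vanishes on $\ker\beta$. Taking $X$ with $\beta(X)=1$ then gives $AY=-\theta(X)Y$ for all $Y\in\ker\beta$. So the symmetric form $a+\theta(X)g$ has $\ker\beta$ in its kernel, and is a multiple of $\beta\otimes\beta$. The same argument applies to $\tilde A$. Thus $g,a,\tilde a$ all lie in the span of $g$ and $\beta\otimes\beta$, which is impossible on $\Omega$.

Hence $\beta=0$ on $\Omega$, and \eqref{key} gives $\theta=0$ there. Since $\Omega$ is dense and $M\setminus S$ is connected, $B$ is constant. Then $\mu=\frac1n\tr(H-BA)$ extends smoothly to $M$, and \eqref{sys} and \eqref{Z} hold everywhere by continuity.
\end{proof}

\section{The spherical case}

The next statement is the form of the Gallot--Tanno theorem \cite{Ga,Ta} that we need. Tanno's proof also uses curvature nullity, while Gallot's uses the cone over $M$.

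\begin{proposition}\label{sphere}
In Proposition \ref{ext}, suppose that $g$ is complete and $-Bg$ is positive definite. Then $-Bg$ has constant curvature $1$.
\end{proposition}

\begin{proof}
Replacing $g$ by $cg$ and keeping $A$ divides $\Lambda$, $B$ and $\mu$ by $c$. So we may assume that $g$ is Riemannian and $B=-1$. We must show that $Z=0$.

The field $\Lambda$ is nonzero on a dense set. Otherwise $H=\mu I-A$ would vanish on an open set, contrary to Lemma \ref{scalar}(a). The tensor $Z$ has the symmetries of a curvature tensor and satisfies the second Bianchi identity. By pair symmetry, \eqref{Z} gives
\begin{equation}\label{Z2}
Z(\Lambda,Y)=0,\qquad Z(AX,Y)=Z(X,AY).
\end{equation}
In particular, $Z(AX,X)=0$ and $Z(HX,Y)=Z(X,HY)$.

\emph{Step 1: $M$ is compact.} Fix a point $o$ with $\Lambda_o\ne0$. Take a unit speed geodesic from $o$ that is not tangent to $\Lambda_o$. Let $v$ be its velocity, and let $w=(Av)^\perp$ be the component of $Av$ normal to $v$. By \eqref{sin} and \eqref{sys}, $w'=\Lambda^\perp$ and $w''=-w$. So $E=w\sin t+w'\cos t$ is a parallel normal field, with $E(0)=\Lambda_o^\perp\ne0$. By \eqref{Z2}, $Z(E,v)=0$, so $R(E,v)v=E$. Hence $E\sin t$ is a Jacobi field, and the geodesic does not minimize beyond $t=\pi$.

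By Hopf--Rinow, the open set of points at distance greater than $\pi$ from $o$ therefore lies on the single geodesic tangent to $\Lambda_o$. So this set is empty, and $M$ is compact.

\emph{Step 2: convexity.} Let a dot denote $\nabla_\Lambda$. Differentiating $Z(\Lambda,\cdot)=0$ gives $(\nabla_XZ)(\Lambda,Y)=-Z(HX,Y)$. The second Bianchi identity then gives
\[
\dot Z(X,Y)=(\nabla_XZ)(\Lambda,Y)-(\nabla_YZ)(\Lambda,X)=-2Z(HX,Y).
\]
By \eqref{sin} and \eqref{sys}, $\dot H=-2|\Lambda|^2I-\Lambda\odot\Lambda$. Using \eqref{Z2} again, we find
\[
\ddot Z(X,Y)=4Z(H^2X,Y)+4|\Lambda|^2Z(X,Y).
\]
Since $H$ is self-adjoint, $\ip{\ddot Z}Z=|\dot Z|^2+4|\Lambda|^2|Z|^2$. So along every integral curve of $\Lambda$,
\begin{equation}\label{convex}
\frac{d^2}{dt^2}|Z|^2=4|\dot Z|^2+8|\Lambda|^2|Z|^2\ \ge\ 0 .
\end{equation}
As $M$ is compact, these curves are defined on all of $\R$, and $|Z|^2$ is bounded. A bounded convex function on $\R$ is constant. So \eqref{convex} gives $Z=0$ wherever $\Lambda\ne0$, and hence everywhere.
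\end{proof}

\section{Proof of the Theorem}

\paragraph{The solution attached to $\bar g$.}
We recall the classical construction; see \cite{Si} or \cite[\S2.1]{KM}. By Levi-Civita's formula, geodesic equivalence means that
\begin{equation}\label{lc}
\bar\nabla_XY=\nabla_XY+d\phi(X)Y+d\phi(Y)X,\qquad
\phi=\frac1{2(n+1)}\log\left|\frac{\det\bar g}{\det g}\right| .
\end{equation}
The identity $\bar\nabla\bar g^{-1}=0$ then reads $\nabla_X(e^{2\phi}\bar g^{-1})=X\otimes\Lambda+\Lambda\otimes X$, where $\Lambda=-e^{2\phi}\bar g^{-1}d\phi$. So $A=e^{2\phi}\bar g^{-1}g$ is an invertible solution, and
\[
p:=|\det A|=e^{-2\phi}.
\]
By \eqref{lc}, a $g$-geodesic $\gamma(t)$ has the $\bar g$-affine parameter $s=\int dt/p(\gamma(t))$. Also by \eqref{lc}, it suffices to prove that $p$ is constant. This is clear if $A$ is a constant multiple of $I$. Otherwise Proposition \ref{ext} applies.

\paragraph{The equation for $p$.}
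Let $\gamma:\R\to M$ be a $g$-geodesic with velocity $v$, and let $\kappa$ be the constant $B\ip vv$. Along $\gamma$ put
\[
G=A^{-1},\qquad x=\ip{Gv}v,\qquad y=\ip{Gv}\Lambda,\qquad z=\mu-\ip{G\Lambda}\Lambda .
\]
By \eqref{sin} and \eqref{sys}, we have $G'=-Gv\odot G\Lambda$, $\Lambda'=BAv+\mu v$ and $\mu'=2B\ip\Lambda v$. Together with $p'=p\tr(GA')$, these give
\[
p'=2yp,\qquad x'=-2xy,\qquad y'=\kappa-y^2+xz,\qquad z'=-2yz .
\]
Hence $p''=2p(\kappa+y^2+xz)$ and $p'''=8\kappa yp$, that is,
\[
p'''=4\kappa p' .
\]

\paragraph{Conclusion.}
Suppose that $\kappa\ge0$. Then along $\gamma$ the function $p$ is either a polynomial of degree at most $2$, or of the form $c_0+c_+e^{2\sqrt\kappa\,t}+c_-e^{-2\sqrt\kappa\,t}$. It is positive on all of $\R$. If it is not constant, then, after reversing $t$ if necessary,
\[
p(\gamma(t))\to\infty\quad\text{as }t\to+\infty,\qquad\text{and}\qquad\int_0^\infty\frac{dt}{p(\gamma(t))}<\infty .
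\]
If $M$ is closed, the first statement is impossible. If $\bar g$ is complete, the second says that the $\bar g$-affine parameter has a finite limit. Then $\gamma(t)$ converges in $M$, which contradicts the first. Therefore
\[
dp(v)=0\qquad\text{whenever}\quad B\ip vv\ge0 .
\]
By Proposition \ref{sphere} and the hypothesis on $g$, the form $-Bg$ is not positive definite. It is either zero or nondegenerate, so in each tangent space the vectors with $B\ip vv\ge0$ contain a nonempty open set. Hence $dp=0$, and $\bar\nabla=\nabla$. \qed

\end{document}
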